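\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{A short proof of two-colorability for nonuniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\prob}{\mathrm{Pr}}

\begin{document}

\begin{abstract}
Let $H$ be a hypergraph whose edges have at least $k$ vertices each, and let $q$ be the expected number of monochromatic edges in a uniformly random two coloring of $H$.
Duraj, Gutowski and Kozik proved in 2018 that $H$ is two colorable if $q\leq\delta\log k$, where $\delta>0$ is an absolute constant.
We give a one-page proof of a stronger statement: a uniformly random two coloring of $H$ is proper with probability at least $4^{-q}-q^2/k$.
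\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H=(V,E)$ is a finite \emph{hypergraph}, so $E$ is a family of subsets of $V$, called \emph{edges}.
A \emph{coloring} is a map from $V$ to $\{\text{red},\text{blue}\}$, and it is \emph{proper} if no edge is monochromatic.
When a proper coloring exists, $H$ is \emph{two colorable}.
A random coloring is \emph{uniform} if all $2^{|V|}$ colorings are equally likely.
Logarithms are to base $2$.

Erd\H{o}s and Hajnal \cite{EH61} asked for the least number $m(k)$ of edges of size $k$ that can form a hypergraph with no proper coloring.
Erd\H{o}s \cite{Erd64} showed that $m(k)=O(k^2 2^k)$, and Radhakrishnan and Srinivasan \cite{RS00} that $m(k)=\Omega(2^k\sqrt{k/\log k})$.
Cherkashin and Kozik \cite{CK15} later found a short proof of this lower bound, based on the random greedy coloring of Pluh\'ar \cite{Plu09}.

When the sizes of the edges vary, the number of edges is replaced by
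\[
    q(H):=\sum_{e\in E}2^{1-|e|},
\]
the expected number of monochromatic edges in a uniform coloring.
A question of Erd\H{o}s \cite{Erd63,EL75} is whether $q(H)$ must tend to infinity with $k$ if $H$ is not two colorable and all its edges have size at least $k$.
Beck \cite{Bec78} showed that it must, with the lower bound $\Omega(\log^* k)$.
Duraj, Gutowski and Kozik \cite{DGK18} raised this to $\Omega(\log k)$, which remains the best known order (see \cite{RK26}).
Larger bounds hold for simple hypergraphs \cite{Sha15} and for locally almost uniform ones \cite{RS21}; a short survey is given in \cite{Che23}.
We prove the theorem of \cite{DGK18} in the following stronger form.

\begin{theorem}
\label{thm:main}
Let $H$ be a hypergraph whose edges all have size at least $k\geq2$, and let $q=q(H)$.
A uniform coloring of $H$ is proper with probability at least
\[
    4^{-q}-\frac{q^2}{k}.
\]
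In particular, $H$ is two colorable if $q\leq\frac14\log k$.
\end{theorem}

We also recover, in Section \ref{sec:success}, the algorithmic part of the result of \cite{DGK18}: their coloring procedure is likely to succeed when $q\leq\delta\log k$ and $\delta$ is small.

We keep that procedure and replace its analysis.
The proof in \cite{DGK18} excludes four bad events, attaches an auxiliary hypergraph to each edge, and sums over the possible sets of recolored vertices of that edge.
None of this is needed here.
We observe that the output of the procedure can be coupled with a uniform coloring so that the two are equal with probability at least $4^{-q}$.
For a uniform coloring, a union bound over pairs of edges is enough.

To our knowledge this coupling is new, but the other ingredients are not.
The procedure of \cite{DGK18} descends from the recoloring arguments of \cite{Bec78,RS00}, and Lemma \ref{lem:output} is essentially an observation made in \cite{DGK18}.
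Our conflicts are a variant of the conflicting pairs of \cite{Plu09,CK15}.
Paying a factor $\frac12$ for each guessed bit along a random order, and then applying Jensen's inequality, follows the analysis of the satisfiability algorithm of Paturi, Pudl\'ak and Zane \cite{PPZ99}.

\section{Conflicts and the coloring procedure}

\subsection{Preliminaries}

Fix $H$, $k$ and $q$ as in Theorem \ref{thm:main}, and let $\pi$ be a uniformly random linear order on $V$.
For an edge $f$, write $\ell(f)$ for its last vertex and put $f^-:=f\setminus\{\ell(f)\}$.
A \emph{conflict} in a coloring is a pair of edges $(e,f)$ such that $\ell(f)\in e$, all of $e$ has one color, and all of $f^-$ has the other color.

\begin{lemma}
\label{lem:conflict}
A uniform coloring that is independent of $\pi$ has a conflict with probability at most $q^2/k$.
\end{lemma}

\begin{proof}
A pair $(e,f)$ can be a conflict only if $|e\cap f|=1$.
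The common vertex is last in $f$ with probability $1/|f|\leq1/k$.
Given this, exactly two of the $2^{|e|+|f|-1}$ colorings of $e\cup f$ make $(e,f)$ a conflict.
So the expected number of conflicts is at most $\frac1k\sum_{e,f\in E}2^{1-|e|}\,2^{1-|f|}=q^2/k$.
\end{proof}

\subsection{The coloring procedure}

The procedure of \cite{DGK18} has two phases.

\begin{enumerate}
\item \textbf{Initial coloring.}
Sample a uniform coloring $\sigma$, independently of $\pi$.

\item \textbf{Recoloring.}
Visit each vertex once, in the order $\pi$.
Flip the color of the current vertex $v$ if $v=\ell(f)$ for some edge $f$ that is monochromatic in $\sigma$ and has no flipped vertex so far.
\end{enumerate}
Let $\sigma^*$ denote the resulting coloring.

\begin{lemma}
\label{lem:output}
The coloring $\sigma^*$ is proper or has a conflict.
\end{lemma}

\begin{proof}
Suppose that an edge $e$ is monochromatic in $\sigma^*$, say red.
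Some vertex $v\in e$ was flipped, since otherwise $e$ is monochromatic in $\sigma$ and the rule would have flipped $\ell(e)$.
Let $f$ be an edge that caused the flip of $v$.
Then $v=\ell(f)$, the edge $f$ is blue in $\sigma$, and the vertices of $f^-$ were visited before $v$ and left blue.
Hence $(e,f)$ is a conflict in $\sigma^*$.
\end{proof}

\subsection{Main result}

Lemma \ref{lem:conflict} does not apply to $\sigma^*$ directly.
The next statement, proved in Section \ref{sec:resampling}, links the two lemmas.

\begin{prop}
\label{prop:coupling}
One can sample a uniform coloring $\tau$, independent of $\pi$, so that $\prob[\tau=\sigma^*]\geq4^{-q}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\tau=\sigma^*$, then $\tau$ is proper or has a conflict, by Lemma \ref{lem:output}.
Thus Lemma \ref{lem:conflict} gives
\[
    4^{-q}\leq\prob[\tau=\sigma^*]\leq\prob[\tau\text{ is proper}]+\frac{q^2}{k}.
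\]
If $q\leq\frac14\log k$, then $q<2^q$ yields $q^2 4^q<16^q\leq k$, so $\prob[\tau\text{ is proper}]>0$.
\end{proof}

\section{Analysis}

\subsection{Resampling}
\label{sec:resampling}

We obtain $\tau$ from $\sigma$ by resampling the colors on the set
\[
    C:=\{\ell(f) : f\in E \text{ and $f^-$ is monochromatic in $\sigma$}\}.
\]
That is, we take a uniform coloring $\rho$ independent of $(\pi,\sigma)$, and let $\tau$ agree with $\rho$ on $C$ and with $\sigma$ elsewhere.

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Condition on $\pi$ and reveal the pairs $(\sigma(v),\rho(v))$ in this order.
Whether $v\in C$ depends only on the values of $\sigma$ at earlier vertices.
So when we reach $v$, it is already decided which of $\sigma(v)$ and $\rho(v)$ becomes $\tau(v)$, and each of them is a fair coin independent of everything revealed so far.
Hence $\tau$ is uniform for every value of $\pi$, and so it is also independent of $\pi$.

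Every flipped vertex lies in $C$, so both $\sigma^*$ and $\tau$ agree with $\sigma$ outside $C$.
As $C$ and $\sigma^*$ are determined by $(\pi,\sigma)$, we get
\begin{equation}
\label{eq:guess}
    \prob[\tau=\sigma^*\mid\pi,\sigma]=2^{-|C|}.
\end{equation}
Each set $f^-$ is monochromatic in $\sigma$ with probability $2^{2-|f|}$, so $\expt|C|\leq2q$.
By Jensen's inequality,
\[
    \prob[\tau=\sigma^*]=\expt\bigl[2^{-|C|}\bigr]\geq2^{-\expt|C|}\geq4^{-q}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Success probability}
\label{sec:success}

The same coupling shows that the procedure itself is likely to succeed.

\begin{prop}
\label{prop:success}
The coloring $\sigma^*$ is improper with probability at most $4q/\log k+q^2/\sqrt{k}$.
\end{prop}

\begin{proof}
By Markov's inequality, $\prob[|C|>\frac12\log k]\leq4q/\log k$.
Let $\mathcal{F}$ be the event that $\sigma^*$ is improper and $|C|\leq\frac12\log k$.
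It is determined by $(\pi,\sigma)$, so \eqref{eq:guess} and the two lemmas give
\[
    \frac{\prob[\mathcal{F}]}{\sqrt{k}}
    \leq\prob[\mathcal{F}\text{ and }\tau=\sigma^*]
    \leq\prob[\tau\text{ has a conflict}]
    \leq\frac{q^2}{k}.\qedhere
\]
\end{proof}

For $q\leq\delta\log k$ the procedure therefore finds a proper coloring with probability at least $1-4\delta-o(1)$ as $k\to\infty$.

\section{Remarks}

\subsection{The constant}

The bound in Theorem \ref{thm:main} is positive exactly when $q\,2^q<\sqrt{k}$.
Hence $H$ is two colorable whenever $q\leq\frac12\log k-\log\log k$.
For large $k$, the constant $\frac14$ can thus be replaced by any $\delta<\frac12$.

\subsection{Limits of the argument}

If $H$ consists of $q\,2^{k-1}$ disjoint edges of size $k$, then a uniform coloring is proper with probability $(1-2^{1-k})^{q2^{k-1}}\leq\exp(-q)$.
Fixing a positive integer $q$ and letting $k$ grow, we see that the term $4^{-q}$ in Theorem \ref{thm:main} cannot be replaced by anything larger than $\exp(-q)$.
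So improving this term alone cannot take the result beyond the order $\log k$.

\end{document}
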